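# Reducing Vertex Deletion Numbers via Edge Contractions: Vertex Cover Is Essentially the Only Tractable Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a hereditary graph class $\Pi$, let $\tau_\Pi(G)$ be the minimum number of vertices whose deletion from $G$ leaves a graph in $\Pi$. In Contraction($\tau_\Pi$), one has to decide whether at most $k$ edge contractions can lower $\tau_\Pi(G)$ by at least $d$. Lima et al. [JCSS 2021, JCSS 2023] showed that this is hard for several classes $\Pi$, but polynomial for each fixed $d$ when $\tau_\Pi$ is the vertex cover number. We show that, up to an additive constant, the vertex cover number is the only exception. The following holds for every non-trivial hereditary class $\Pi$.

- If the graphs in $\Pi$ have unbounded vertex cover number, then the problem is NP-hard even for $k=1$.
- If $\Pi$ contains all matchings, then the problem is $\Theta_2^p$-hard even for $k=d=1$.
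- If the graphs in $\Pi$ have vertex cover number at most $c$, then the least number of contractions needed can be computed with additive error at most $c$ in time $f(d)\cdot n^{\mathcal O(d)}$. Unless P = NP, no other $\Pi$ admits such an algorithm.

We also obtain a complete dichotomy for the exact problem when $\tau_\Pi$ is the transversal number of an arbitrary family of subgraphs, topological minors, or minors.

## 1 Introduction

A graph modification problem asks whether a few local operations can give a graph a desired property. For vertex deletion, a single theorem describes the complexity of these problems. A graph class $\Pi$ is *hereditary* if it is closed under induced subgraphs. It is *non-trivial* if it contains arbitrarily large graphs but not all graphs. A *deletion set* of $G$ is a set $S$ with $G-S\in\Pi$, and $\tau_\Pi(G)$ is the minimum size of such a set. Lewis and Yannakakis [10] proved that computing $\tau_\Pi$ is NP-hard for every non-trivial hereditary class. Examples include the vertex cover number $\mathsf{vc}$, the feedback vertex set number $\mathsf{fvs}$, and the odd cycle transversal number $\mathsf{oct}$.

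In a *blocker problem*, the goal is instead to lower a graph invariant by a prescribed amount. Edge contraction blockers have been studied for the chromatic, clique, and independence numbers [7, 14], and for the domination number [8]. We consider them for all the invariants $\tau_\Pi$. Below, $G/F$ is the result of contracting the edges of $F$.

> **Contraction($\tau_\Pi$)**
>
> **Input:** A graph $G$ on $n$ vertices and positive integers $k$ and $d$.
>
> **Question:** Is there a set $F$ of at most $k$ edges with $\tau_\Pi(G/F)\le\tau_\Pi(G)-d$?

We write $\mathsf{ct}(G,d)$ for the least $k$ for which the answer is Yes, and $\mathsf{ct}(G,d)=\infty$ if there is none. This problem differs from contracting $G$ to a member of $\Pi$, for which a dichotomy is known when $\Pi$ has one forbidden induced subgraph [5].

Lima, dos Santos, Sau, and Souza [11] studied the case where $\tau_\Pi$ is the minimum size of a set hitting all occurrences of graphs from a family $\mathcal H$. They proved coNP-hardness for $k=d=1$ in three settings:

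- $\mathcal H$ consists of 2-connected graphs, not all of them complete;
- $\mathcal H$ consists of cliques on at least three vertices, occurring as minors or topological minors;
- $\mathcal H$ consists of a path on at least four vertices and any 2-connected graphs.

In contrast, they solved Contraction($\mathsf{vc}$) in time $f(d)\cdot n^{\mathcal O(d)}$. The same authors and Tale [12] investigated this exception and obtained the running time $2^{\mathcal O(d)}\cdot n^{k-d+\mathcal O(1)}$.¹ Thus hardness of an invariant does not imply hardness of lowering it by a fixed amount. These results leave open how far the exception extends.

¹ *The article [12] also states that Contraction($\mathsf{vc}$) is W[1]-hard parameterized by $k+d$. We do not use this statement. Its proof in the arXiv version appears to have a gap, as the last step identifies the subdivision of $(V(F),F)$ with that of $G[V(F)]$.*

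**Our results.** Call $\Pi$ *vc-bounded* if there is a constant $c$ with $\mathsf{vc}(H)\le c$ for all $H\in\Pi$. A non-trivial hereditary class of this kind contains all edgeless graphs, so every graph $G$ satisfies
$$\mathsf{vc}(G)-c\le\tau_\Pi(G)\le\mathsf{vc}(G).\tag{1}$$
Our main result is an analogue of the Lewis–Yannakakis theorem: every other deletion number has a hard blocker problem.

**Theorem 1.** *Let $\Pi$ be a non-trivial hereditary class that is not vc-bounded. Then Contraction($\tau_\Pi$) is NP-hard even when $k=1$ and $d\le2$. Moreover, there is $\varepsilon>0$ such that, for every fixed even $d$, it is NP-hard to approximate $\mathsf{ct}(G,d)$ within a factor $1+\varepsilon$.*

The forbidden induced subgraphs of $\Pi$ may be disconnected or infinite in number, and $\Pi$ need not be decidable. For most familiar classes we determine the exact complexity. Recall that $\Theta_2^p$, polynomial time with parallel access to NP, contains both NP and coNP. A *matching* is a disjoint union of copies of $K_2$.

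**Theorem 2.** *Let $\Pi$ be a non-trivial hereditary class that contains all matchings. For every fixed $k=d\ge1$, Contraction($\tau_\Pi$) is $\Theta_2^p$-hard, even on graphs of bounded degree. It is $\Theta_2^p$-complete if membership in $\Pi$ is in NP.*

This strengthens the coNP-hardness results of [11], including those for $\mathsf{fvs}$ and $\mathsf{oct}$. It also covers hitting triangles, hitting any fixed tree on at least three vertices, and cluster vertex deletion. Our third result is a converse to Theorem 1.

**Theorem 3.** *Let $\Pi$ be a non-trivial hereditary class whose graphs have vertex cover number at most $c$. In time $f(d)\cdot n^{\mathcal O(d)}$ one can compute $\mathsf{ct}(G,d)$ with additive error at most $c$, and solve any instance of Contraction($\tau_\Pi$) with $k\ge d$. If $\Pi$ is closed under subgraphs, then the computed value is exact.*

**Corollary 4.** *Let $\Pi$ be a non-trivial hereditary class.*

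1. *Assume P $\ne$ NP. Then $\mathsf{ct}(G,d)$ can be computed in polynomial time for each fixed $d$, with an additive error independent of $G$ and $d$, if and only if $\Pi$ is vc-bounded.*
2. *Suppose that $\Pi$ is closed under subgraphs or under disjoint unions. Then Contraction($\tau_\Pi$) is in XP parameterized by $d$ if $\Pi$ is vc-bounded, and is $\Theta_2^p$-hard for $k=d=1$ otherwise.*

For example, let $\mathcal H$ be any non-empty family of graphs, each having an edge. For subgraphs, topological minors, and minors, the blocker problem for hitting $\mathcal H$ is in XP if some member of $\mathcal H$ has maximum degree one. Otherwise it is $\Theta_2^p$-hard for $k=d=1$.

**Our methods.** By Ramsey's theorem, a class that is not vc-bounded contains all matchings, all cliques, or all complete bipartite graphs. The first case is the main one.

Contracting an edge inside a minimum deletion set lowers $\tau_\Pi$. As in [11], a reduction for $k=d=1$ must therefore produce No-instances whose minimum deletion sets are all independent. The gadgets of Lewis and Yannakakis do not provide this, because their terminals may be adjacent. We adapt their extremal choice of a forbidden graph by taking block sizes into account. This gives either a gadget with non-adjacent terminals, or a gadget with three terminals of which any one suffices (Lemma 13).

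We place these gadgets on expanders of large girth. Using expanders to keep copies of a variable consistent goes back to Papadimitriou and Yannakakis [15]. In the resulting No-instances, each contraction saves at most $1-\eta$ deletions for a constant $\eta>0$, up to a constant error in total (Lemma 17). The error arises because $\Pi$ may tolerate a few copies of a gadget. We remove it by adding a fixed graph that already attains the largest possible error.

In the other two cases we may assume that $\Pi$ excludes some matching. We then show that it is hard to decide whether a contraction *enlarges* the largest induced subgraph in $\Pi$.

The algorithm follows the case distinction of [11], with odd cycle transversals used as in [12].

**Organization.** Section 2 collects notation and standard tools. Section 3 proves Theorem 2, and Section 4 completes the proof of Theorem 1. Section 5 proves Theorem 3 and Corollary 4. Section 6 lists open problems.

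## 2 Preliminaries

We write $\tau=\tau_\Pi$. A quantity is *constant* or *bounded* if it has a bound that does not depend on the input. Each reduction has finitely many graphs and integers built in, which may depend on $\Pi$ and on the fixed value of $k$.

### 2.1 Graph theory

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We write $\overline G$ for the complement, $G+H$ for the disjoint union, and $tG$ for $t$ disjoint copies. The independence number is $\alpha(G)$. A *$\Pi$-set* is a vertex set that induces a graph in $\Pi$. The maximum size of a $\Pi$-set is $\alpha_\Pi(G)=|G|-\tau(G)$.

The 30-regular bipartite Ramanujan graphs of [13] have second eigenvalue at most $2\sqrt{29}$. Since $(30-2\sqrt{29})/2>9$, the eigenvalue bound on edge expansion [1] gives the following.

**Proposition 5** ([1, 13]). *There are 30-regular bipartite graphs of arbitrarily large girth in which at least $9|U|$ edges leave every set $U$ containing at most half of the vertices.*

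**Proposition 6** ([2]). *Fix an MSO₂ formula with a free edge set $F$ and a free vertex set $S$. Given a graph of treewidth at most $w$ and integers $k,s$, one can decide in time $f(w)\cdot n^{\mathcal O(1)}$ whether the formula holds for some $F,S$ with $|F|\le k$ and $|S|\le s$.*

### 2.2 Edge contraction

The vertices of $G/F$ are the *witness sets*, that is, the vertex sets of the components of $(V(G),F)$. Two of them are adjacent if an edge of $G$ joins them. Replacing $F$ by a spanning forest does not change $G/F$, so **every contracted edge set is assumed to be a forest**. Define
$$\mathsf{drop}_j(G)=\max_{|F|\le j}\big(\tau(G)-\tau(G/F)\big).$$

**Observation 7.**

1. $\tau(G)-\tau(G/F)=|F|+\alpha_\Pi(G/F)-\alpha_\Pi(G)$.
2. *If a minimum deletion set contains all endpoints of $F$, then $\tau(G/F)\le\tau(G)-|F|$.*
3. *If $\Pi$ is closed under subgraphs, then $\alpha_\Pi(G/F)\le\alpha_\Pi(G)$. In particular, $\alpha(G/F)\le\alpha(G)$.*

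*Proof.* The first two items hold because contracting $F$ removes $|F|$ vertices. For the third, choose one vertex from each witness set of a $\Pi$-set of $G/F$. ∎

### 2.3 Hereditary classes

The first lemma is well known.

**Lemma 8.** *A hereditary class that is not vc-bounded contains all matchings, all cliques, or all complete bipartite graphs.*

*Proof.* The class contains graphs with arbitrarily many disjoint edges $a_ib_i$. By Ramsey's theorem, we may assume that each of the adjacencies $a_ia_j$, $b_ib_j$, $a_ib_j$, $b_ia_j$ is the same for all $i<j$. If one of the first two is present, we get a large clique. Otherwise, if one of the last two is present, splitting the indices into two halves gives a large induced balanced complete bipartite graph. Otherwise the edges form an induced matching. ∎

Dickson's lemma [6] states that every subset of $\mathbb N^r$ has finitely many minimal elements in the coordinatewise order.

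**Lemma 9.** *Every downward closed set $D\subseteq\mathbb N^r$ has a threshold $\theta\ge1$ such that a vector of $D$ stays in $D$ when any of its coordinates of value at least $\theta$ are increased.*

*Proof.* Let $\theta$ exceed all entries of the minimal vectors outside $D$. If the increased vector dominates one of these, then so does the original vector. ∎

We apply this to families of graphs described by vectors, where decreasing a coordinate gives an induced subgraph. For example, a graph whose components have at most $s$ vertices is described by its number of components of each isomorphism type.

A class is *additive* if it is hereditary and closed under disjoint unions. By Zorn's lemma, every additive subclass of a class extends to a maximal one.

**Lemma 10.** *Let $\Lambda$ be a maximal additive subclass of a hereditary class $\Gamma$. For every finite set of graphs outside $\Lambda$, there are $t\ge1$ and $R\in\Lambda$ such that $tO+R\notin\Gamma$ for each graph $O$ in the set.*

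*Proof.* Let $O\notin\Lambda$. The induced subgraphs of the graphs $tO+R$, with $t\ge1$ and $R\in\Lambda$, form an additive class that strictly contains $\Lambda$. Hence some $tO+R$ lies outside $\Gamma$. For several graphs $O$, take the largest $t$ and the disjoint union of the graphs $R$. ∎

### 2.4 Complexity

A language $L$ is in $\Theta_2^p$ if a polynomial-time algorithm maps each word $w$ to Boolean formulas $\psi_1,\dots,\psi_r$ and a circuit $D$, such that $w\in L$ exactly when $D$ accepts the vector recording which $\psi_i$ are satisfiable [4]. Completeness for this class is known for related questions about vertex and edge deletions [3, 9].

By inserting copy gates, we assume that circuits have fan-in and fan-out at most two. The *gate clauses* of a circuit have one variable per input and per gate, and state that all gates are evaluated correctly. They are satisfiable, have at most three literals each, and use each variable a bounded number of times.

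A *1-in-3 clause* has three literals and is satisfied when exactly one is true. Given a set of *costly* variables, the *cost* of an assignment is the number of true costly variables.

**Lemma 11.** *Let $L\in\Theta_2^p$. From a word $w$ one can compute in polynomial time a satisfiable 1-in-3 formula $\varphi$ with boundedly many occurrences per variable, a set of costly variables, and distinct variables $y,z$, with the following properties. Here $\mu$ is the minimum cost of a satisfying assignment.*

1. *An assignment that violates $j$ clauses has cost at least $\mu-j$.*
2. *Every satisfying assignment of cost $\mu$ has $y=1$, and has $z=1$ if and only if $w\in L$.*

*For $L=\mathrm{SAT}$ we may also require that $\mu=0$ if $w\in L$, and $\mu=1$ otherwise.*

*Proof.* Give the $\psi_i$ disjoint sets of variables. Build a circuit that computes $a_i=\neg\psi_i$ in $r$ disjoint subcircuits, and then $z=D(\neg a_1,\dots,\neg a_r)$ and $y=1$. The variables $a_i$ are costly.

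Pad each gate clause to three literals by repetition. We use the standard encoding into Schaefer's 1-in-3 problem [16]: replace $\lambda_1\vee\lambda_2\vee\lambda_3$ by
$$(\neg\lambda_1,e_1,e_2),\qquad(\lambda_2,e_2,e_3),\qquad(\neg\lambda_3,e_3,e_4),$$
where the $e_i$ are new variables. They can be set to satisfy these three clauses exactly when the original clause holds.

Now $\mu$ is the number of unsatisfiable $\psi_i$. A satisfying assignment of cost $\mu$ sets $a_i=1$ precisely for these indices, which gives item 2. If $\psi_i$ is unsatisfiable and $a_i=0$, then a clause of the $i$th subcircuit is violated, which gives item 1. For SAT take $r=1$ and $\psi_1=w$. ∎

**Lemma 12.** *There is a constant $\Delta_0$ such that, given a graph $H$ of maximum degree at most $\Delta_0$ and a vertex $v$, it is NP-hard to decide whether $\alpha(H-v)<\alpha(H)$.*

*Proof.* Take the gate clauses of a circuit, together with a unit clause asserting its output. Create a clique for each clause, with one vertex per literal, and join complementary literals. Let $v$ be the vertex of the unit clause. Then $\alpha(H-v)$ is the number of gate clauses, and $\alpha(H)$ is larger exactly when the circuit is satisfiable. ∎

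## 3 $\Theta_2^p$-hardness results

In Sections 3.1 and 3.2 we fix $L\in\Theta_2^p$ and an additive class $\Lambda$ that contains $K_1$ but not all graphs. Section 3.3 applies the construction to a subclass of $\Pi$.

### 3.1 Gadgets for an additive class

To *attach* $(A,p)$ to a vertex $u$ is to add a new copy of $A$ and identify its vertex $p$ with $u$.

**Lemma 13.** *There are a graph $A$ with a vertex $p$, a graph $B$ with distinct vertices $p,q$, a graph $Q$ with three distinguished vertices called terminals, and $h\in\{1,2\}$, such that:*

1. *The graph $J$ obtained by identifying the vertices $p$ of $A$ and $B$ is not in $\Lambda$. Attaching to a single vertex at most one copy of $(A,p)$, and any numbers of copies of $(B-q,p)$ and $(B-p,q)$, gives a graph in $\Lambda$.*
2. *Deleting fewer than $h$ terminals from $Q$ gives a graph outside $\Lambda$. Deleting any $h$ terminals, and attaching any numbers of copies of $(B-p,q)$ to the remaining terminals, gives a graph in $\Lambda$.*
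3. *If $K_2\in\Lambda$ and $h=2$, then the terminals are pairwise non-adjacent.*

*Proof.* The *type* of a connected graph is the pair consisting of the order of its largest block and its own order. We compare types lexicographically, so a proper connected induced subgraph has smaller type. A *branch* of a connected graph $J$ at a vertex $p$ is the subgraph induced by $p$ and one component of $J-p$.

Choose a connected graph $J\notin\Lambda$ and a vertex $p$ so as to minimize first the largest type of a branch at $p$, and then the number of branches of that type. Let $B$ be one such branch, and let $A$ consist of $p$ and the other branches. Choose $q\in V(B)\setminus\{p\}$, non-adjacent to $p$ if possible.

Consider a graph built by attachments as in item 1. Its branches at the central vertex are branches of $A$ or proper induced subgraphs of $B$. By the choice of $(J,p)$, the component of the central vertex is in $\Lambda$. Every other component is a proper induced subgraph of $B$, and is in $\Lambda$ for the same reason. Additivity gives item 1.

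*Case 1: $p$ and $q$ are non-adjacent, or $K_2\notin\Lambda$.* Take terminals $v_0,v_1,v_2$ and attach $(A,p)$ to each. For each $i$ modulo 3, add a copy of $B$ with $p=v_i$ and $q=v_{i+1}$. Call the result $Q$, and let $h=2$. Deleting at most one terminal leaves an induced copy of $J$. The rest of item 2 follows from item 1, and item 3 is clear.

*Case 2: $p$ is adjacent to all other vertices of $B$, and $K_2\in\Lambda$.* Since $B-p$ is connected, $B$ is a single block. For a graph $K$, let $K^{(j)}$ be obtained by attaching $j$ copies of $(B-p,q)$ to every vertex. The class
$$\Lambda^*=\{K: K^{(j)}\in\Lambda\text{ for all }j\ge0\}$$
is additive and contained in $\Lambda$.

We claim that $K_2\in\Lambda^*$. If $|B|=2$, then $K_2^{(j)}=K_2$. If $|B|\ge3$, then all blocks of $K_2^{(j)}$ have fewer than $|B|$ vertices. All its branches therefore have smaller type than $B$, so it is in $\Lambda$.

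Hence a smallest graph $K\notin\Lambda^*$ has at least three vertices. Choose $j$ with $Q=K^{(j)}\notin\Lambda$, take any three vertices of $K$ as terminals, and let $h=1$. Delete a terminal $v$ and make the attachments of item 2. Every component of the result is an induced subgraph of some $(K-v)^{(j')}$ or of $B-p$. These graphs are in $\Lambda$. ∎

The *obstructions* are $J$ and the graphs obtained from $Q$ by deleting fewer than $h$ terminals. None of them is in $\Lambda$. A graph is *$t$-clean* if it has no induced $tO$ for any obstruction $O$. Set
$$\Delta=31|J|+|Q|+1,\qquad\ell=10\Delta,\qquad\eta=1/\ell,\qquad g=2\ell+3.$$

### 3.2 A construction that resists contractions

Fix a sufficiently large graph $\mathcal E$ of girth at least $g$ from Proposition 5, and call its sides $0$ and $1$.

**The construction:** Given $w$, compute the formula $\varphi$ of Lemma 11. For each variable $x$, take a copy of $\mathcal E$ and select the following vertices, at pairwise distance at least $g$. Their number is bounded, so this is possible.

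- For each occurrence of $x$, let $e$ be the value of $x$ that makes the literal true if $h=1$, and false if $h=2$. Select four vertices on side $1-e$. Their 120 neighbors are the *ports* of the occurrence.
- If $x$ is costly, select a vertex on side $0$. Its 30 neighbors are also ports, and are called *free*.
- If $x\in\{y,z\}$, select a vertex on side $1$, called the *anchor* of $x$.

Delete all selected vertices except the anchors. The remaining vertices are *nodes* and the remaining edges are *links*. A path of links between two distinct ports or anchors has length at least $g-2$.

Orient each copy of $\mathcal E$ so that all out-degrees are 15, and then redirect every link at a port towards that port. Ports now have out-degree zero. Every node is adjacent to at most one port, so all out-degrees are at most 16.

For each clause, partition the ports of its three occurrences into 120 *triples*, each with one port per occurrence. Links and triples are called *constraints*. The *demand* $h_C$ of a constraint $C$ is $1$ for a link and $h$ for a triple.

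The graph $G_w$ is built on the nodes as follows.

- Attach $(A,p)$ to every node that is not a port.
- Replace each link $(u,v)$ by a copy of $B$ with $p=u$ and $q=v$.
- For each triple, add a copy of $Q$ with that triple as its terminals.
- Join the two anchors by an edge, called the *marked edge*.

This takes polynomial time, and $G_w$ has maximum degree at most $\Delta$.

The *zone* of a link $(u,v)$ is the copy of $J$ formed by its copy of $B$ and the copy of $A$ at $u$. The zone of a triple is its copy of $Q$. The orientation gives the following property.

> $(\ast)$ For each edge of $G_w$, and for each vertex that is not a node, the constraints whose zones contain it have total demand at most 16.

Informally, deleting a node serves about 30 constraints. By $(\ast)$, deleting another vertex or contracting an edge serves at most 16, provided that contractions do not affect a zone from outside. The next lemma will exclude such effects for small witness sets.

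**Lemma 14.** *A path in $G_w$ that joins two distinct vertices of a zone and uses no edge of that zone has length at least $2\ell$.*

*Proof.* Both ends of the path are nodes of the corresponding constraint. Consider the auxiliary graph on the nodes formed by the links, the marked edge, and a triangle on each triple. The nodes of the path, in order, form a cycle in this graph, and this cycle is not the triangle of a triple.

The triples and the marked edge are pairwise disjoint. Hence the cycle either consists of links, or contains a path of links between distinct ports or anchors. Its length is at least $g-2$, so the original path has length at least $g-3=2\ell$. ∎

For an assignment $\sigma$, let $X_\sigma$ consist of the nodes on side $\sigma(x)$ in the copy of each variable $x$. It contains exactly one node of each link. It contains exactly $h$ nodes of a triple if and only if $\sigma$ satisfies the corresponding clause. We call $X_\sigma$ *canonical* if $\sigma$ satisfies $\varphi$ and has cost $\mu$. By Lemma 11, a canonical set contains both anchors if and only if $w\in L$.

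Let $P$ be the set of free ports. These lie in 29 constraints each, and all other nodes lie in 30. Thus every set $X$ of nodes satisfies
$$30|X|=\sum_C|X\cap C|+|X\cap P|.\tag{2}$$
Put $b(w)=\frac1{30}\sum_Ch_C$ and $\mathsf{opt}(w)=b(w)+\mu$. Note that $b(w)$ is computable in polynomial time.

**Lemma 15.** *If $X$ is canonical, then $|X|=\mathsf{opt}(w)$ and $G_w-X\in\Lambda$.*

*Proof.* The size follows from (2), since $|X\cap P|=30\mu$. The anchor of $y$ is in $X$, so the marked edge disappears. Exactly one node of each link and $h$ nodes of each triple are deleted, and all links at ports are incoming. Hence $G_w-X$ is a disjoint union of copies of $A-p$ and of graphs that Lemma 13 places in $\Lambda$. That lemma also gives $A\in\Lambda$. ∎

For a set $X$ of nodes, define
$$\mathsf{over}(X)=\sum_C\max(0,|X\cap C|-h_C),\qquad\mathsf{under}(X)=\sum_C\max(0,h_C-|X\cap C|).$$
Let $\nu(X)$ be $0$ if $X$ is canonical, and $1$ otherwise.

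**Lemma 16.** *Every set $X$ of nodes satisfies*
$$30\big(|X|-\mathsf{opt}(w)\big)\ge\tfrac12\mathsf{over}(X)-\tfrac32\mathsf{under}(X)+\nu(X).$$

*Proof.* Choose $\sigma$ so that the symmetric difference $U$ of $X$ and $X_\sigma$ is as small as possible. Then $U$ contains at most half of the nodes of each variable. Each node lost at most one edge of $\mathcal E$, so at least $8|U|$ links have exactly one end in $U$. Each of these links meets $X$ in zero or two nodes.

If $\sigma$ violates $j$ clauses, then at least $120j-|U|$ triples do not meet $X$ in exactly $h$ nodes. Therefore $\mathsf{over}(X)+\mathsf{under}(X)\ge7|U|+120j$. Also, $|X\cap P|\ge30\,\mathrm{cost}(\sigma)-|U|$. It follows that
$$|X\cap P|-30\mu+\tfrac12\big(\mathsf{over}(X)+\mathsf{under}(X)\big)\ge30\big(\mathrm{cost}(\sigma)-\mu+2j\big)+|U|.$$
By Lemma 11, the right side is a non-negative integer, and it is zero only if $X$ is canonical. So it is at least $\nu(X)$. The lemma follows because (2) gives
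$$30\big(|X|-\mathsf{opt}(w)\big)=\mathsf{over}(X)-\mathsf{under}(X)+|X\cap P|-30\mu.\qquad∎$$

For a sum $G=G_{w_1}+\dots+G_{w_M}$, let $\mathsf{opt}(G)=\sum_i\mathsf{opt}(w_i)$. We extend $\mathsf{over}$, $\mathsf{under}$, and $\nu$ in the same way.

**Lemma 17.** *For every $t$ there is a constant $\gamma$ with the following property. Let $G$ be any such sum, let $F\subseteq E(G)$, and let $S\subseteq V(G/F)$ be such that $G/F-S$ is $t$-clean.*

*(a) If $F=\emptyset$, all $w_i$ are in $L$, and $j$ marked edges have an end outside $S$, then $|S|\ge\mathsf{opt}(G)-\gamma+\eta j$.*

*(b) Suppose that $F=\emptyset$ or $K_2\in\Lambda$. If no $w_i$ is in $L$, then $|S|+(1-\eta)|F|\ge\mathsf{opt}(G)-\gamma$.*

*(c) The orders of the components of $G/F-S$ are bounded in terms of $t$ and of upper bounds on $|F|$ and $|S|-\mathsf{opt}(G)$.*

*Proof.* Let $\widehat S\subseteq V(G)$ be the union of the witness sets that belong to $S$ or have more than $\ell$ vertices. Let $X$ be the set of nodes in $\widehat S$, and let $Y=\widehat S\setminus X$. Let $F_1$ consist of the edges of $F$ inside $\widehat S$, and let $F_2=F\setminus F_1$. At most $\eta|F_1|$ witness sets have more than $\ell$ vertices, so
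$$|\widehat S|\le|S|+(1+\eta)|F_1|.\tag{3}$$

Say that a constraint $C$ *survives* if $|X\cap C|<h_C$ and its zone contains no vertex of $Y$ and no edge of $F_2$. Deleting $X$ from such a zone leaves an obstruction $O$ that is disjoint from $\widehat S$.

We claim that the witness sets meeting $O$ induce a copy of $O$ in $G/F-S$. Each of them has at most $\ell$ vertices and is spanned by edges outside the zone. By Lemma 14, each meets the zone in just one vertex. If two of them are joined by an edge outside the zone, we get a path of length at most $2\ell-1$ that contradicts Lemma 14. This proves the claim.

Copies arising from zones at distance more than $2\ell$ are disjoint and non-adjacent in $G/F$. Each zone is within distance $2\ell$ of boundedly many zones. Since $G/F-S$ is $t$-clean, at most a constant number $\gamma$ of constraints survive. By $(\ast)$,
$$\mathsf{under}(X)\le16(|Y|+|F_2|)+2\gamma.\tag{4}$$
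Sum Lemma 16 over the summands of $G$, substitute (4), and use $|\widehat S|=|X|+|Y|$. This gives
$$|\widehat S|\ge\mathsf{opt}(G)-\gamma+\frac{\mathsf{over}(X)+\nu(X)}{60}+\frac{|Y|}5-\frac45|F_2|.\tag{5}$$

If $F=\emptyset$, then $\widehat S=S$, and (5) gives (b). It also gives (a), where $\nu(X)\ge j$ and $\eta\le1/60$.

For the rest of (b), assume that $K_2\in\Lambda$ and that no $w_i$ is in $L$. We count the edges of $F_1$.

- At most $\Delta|Y|$ of them meet $Y$.
- At most $\nu(X)$ of them are marked, as no canonical set contains both anchors.
- Every other edge joins two nodes of $X\cap C$ for some constraint $C$. By Lemma 13(3), $h_C=1$. As $F$ is a forest, $C$ contains at most $|X\cap C|-1$ such edges.

Thus $|F_1|\le\Delta|Y|+\nu(X)+\mathsf{over}(X)$. Since $2\eta=1/(5\Delta)\le1/60$, inequality (5) implies
$$|\widehat S|\ge\mathsf{opt}(G)-\gamma+2\eta|F_1|-\tfrac45|F_2|.$$
Together with (3) and $4/5\le1-\eta$, this proves (b).

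For (c), inequalities (3) and (5) bound $|Y|$, and then (4) bounds $\mathsf{under}(X)$. So adding boundedly many nodes to $X$ gives a set $X'$ that meets every link. Each component of $G-X'$ has at most three nodes, and hence bounded order. Only boundedly many vertices of $X'$ lie in witness sets outside $S$, namely at most $|X'\setminus X|+2|F|$. As degrees are bounded, restoring these vertices keeps all components bounded. This proves (c). ∎

### 3.3 Proof of Theorem 2

**Lemma 18.** *Let $\Pi$ be a non-trivial hereditary class containing all matchings, and let $L\in\Theta_2^p$. There is $\eta\in(0,1/2]$ such that, for every fixed $k$, a word $w$ can be mapped in polynomial time to a graph $G^*$ of bounded degree with the following properties.*

- *If $w\in L$, then $\mathsf{drop}_j(G^*)\ge j$ for all $j\le k$.*
- *If $w\notin L$, then $\mathsf{drop}_j(G^*)\le(1-\eta)j$ for all $j\le k$.*

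*Proof.* Let $\Lambda$ be a maximal additive subclass of $\Pi$ containing $K_2$, and apply Sections 3.1 and 3.2 to it. Define
$$\Pi'=\{D: D+R\in\Pi\text{ for all }R\in\Lambda\},\qquad\tau'=\tau_{\Pi'}.$$
The class $\Pi'$ is hereditary and contains $\Lambda$. By Lemma 10, all its graphs are $t$-clean for some $t$. Let $\gamma$ be given by Lemma 17.

*The fixed graph.* For a sum $G$ of graphs $G_u$ with $u\notin L$, and for $F\subseteq E(G)$, put
$$\Phi(G,F)=\mathsf{opt}(G)-\tau'(G/F)-(1-\eta)|F|.$$
The empty sum is allowed. These values are integer multiples of $\eta$, and are at most $\gamma$ by Lemma 17(b). Fix a pair $(G_0,F_0)$ that attains the maximum, and let $Z=G_0/F_0$.

*The padding.* Let $s$ be the bound of Lemma 17(c) for $|F|\le|F_0|+k$ and $|S|-\mathsf{opt}(G)\le|Z|$. Increase it to at least the order of every obstruction. Consider the graphs outside $\Pi'$ whose components have at most $s$ vertices. By Dickson's lemma, finitely many of them, say $D_1,\dots,D_r$, are minimal. Choose $R_i\in\Lambda$ with $D_i+R_i\notin\Pi$, and let $R=R_1+\dots+R_r$. Then:

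> $(\ast\ast)$ If all components of $D$ have at most $s$ vertices and $D+R\in\Pi$, then $D\in\Pi'$.

**The reduction:** Let $M=k+\lceil(|Z|+\gamma)/\eta\rceil$. Given $w$, set
$$G=MG_w,\qquad H=Z+G,\qquad G^*=H+(|H|+k+1)R.$$

By Lemma 15 and the definition of $\Pi'$,
$$\tau(G^*)\le\tau'(Z)+\mathsf{opt}(G)\le|Z|+\mathsf{opt}(G)\le|H|.\tag{6}$$

Let $F^*\subseteq E(G^*)$ have at most $k$ edges, and put $F=F^*\cap E(H)$. Let $S$ be a deletion set of $G^*/F^*$ with $|S|\le\tau(G^*)$. We claim that $D=H/F-S$ is in $\Pi'$.

By (6), some copy of $R$ is untouched by both $F^*$ and $S$, so $D+R\in\Pi$. If $D$ had an induced $tO$ for an obstruction $O$, then $(\ast\ast)$ would give $tO\in\Pi'$, which is false. So $D$ is $t$-clean. Representing edges of $Z$ by edges of $G_0$, we have $H/F=(G_0+G)/(F_0\cup F)$. By (6) and Lemma 17(c), the components of $D$ have at most $s$ vertices. The claim follows from $(\ast\ast)$.

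Suppose that $w\in L$. Take $F^*=\emptyset$ and a minimum deletion set $S$. The claim shows that $G-S$ is $t$-clean. By Lemma 17(a) and (6), at most $(|Z|+\gamma)/\eta$ marked edges of $G$ have an end outside $S$. So at least $k$ lie inside $S$, and Observation 7(2) applies.

Suppose that $w\notin L$, and let $S$ be a minimum deletion set of $G^*/F^*$. We may assume that $|S|\le\tau(G^*)$. The claim, the inequality $\Phi(G_0+G,F_0\cup F)\le\Phi(G_0,F_0)$, and (6) give
$$|S|\ge\tau'(H/F)\ge\tau'(Z)+\mathsf{opt}(G)-(1-\eta)|F|\ge\tau(G^*)-(1-\eta)|F^*|.\qquad∎$$

By Lemma 18, $(G^*,k,k)$ is a Yes-instance exactly when $w\in L$. This proves the hardness in Theorem 2. If membership in $\Pi$ is in NP, then so is the question whether $\tau(G)\le j$. For fixed $k$, polynomially many parallel queries determine $\tau(G/F)$ for all $|F|\le k$. This completes the proof of Theorem 2.

## 4 NP-hardness results

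By Lemma 8, it remains to treat classes that exclude a matching and contain all cliques or all complete bipartite graphs. In Sections 4.1 and 4.2, $\Pi$ is a hereditary class with $mK_2\notin\Pi$ for some $m$, and $k$ is fixed.

### 4.1 Classes containing all cliques

The reduction makes a maximum $\Pi$-set choose between a clique and the complement of a sparse graph. Contractions enlarge the set in the second case only.

**Lemma 19.** *If $\Pi$ contains all cliques, then a Boolean formula $w$ can be mapped in polynomial time to a graph $G^*$ with the following properties.*

- *If $w$ is satisfiable, then $\mathsf{drop}_j(G^*)\ge2j$ for all $j\le k$.*
- *Otherwise, $\mathsf{drop}_j(G^*)\le j$ for all $j\le k$.*

*Proof.* Let $r$ be the largest integer with $rK_N\in\Pi$ for all $N$, so that $1\le r<m$. Choose $t_0$ with $(r+1)K_{t_0}\notin\Pi$. The class
$$\Gamma=\{D:\overline D+(r-1)K_N\in\Pi\text{ for all }N\}$$
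is hereditary and contains all edgeless graphs, but not all graphs. Let $\Lambda$ be a maximal additive subclass of $\Gamma$ containing $K_1$. Apply Sections 3.1 and 3.2 to $\Lambda$ with $L=\mathrm{SAT}$. We choose constants in the following order.

1. By Lemma 10, choose $t$ and $R\in\Lambda$ with $tO+R\notin\Gamma$ for every obstruction $O$. We may assume that $R$ has an isolated vertex. Let $\gamma$ be given by Lemma 17.
2. Let $a=\max(\Delta+1,|R|)$. Choose $\rho$ so that every graph on $\rho$ vertices has a clique of size $t_0$ or an independent set of size $a+1$.
3. Let $Z$ be a largest graph, possibly without vertices, that has clique number at most $a$ and satisfies $\overline Z+rK_N\in\Pi$ for all $N$. All such graphs have fewer than $\rho$ vertices.
4. Choose an even $M$ with $M/2>|Z|+\rho+t_0+\gamma+k$ and $\eta(M-2k)\ge|Z|+t_0+\gamma$.
5. Let $s$ be the bound of Lemma 17(c) for $F=\emptyset$ and $|S|-\mathsf{opt}(G)\le|Z|+t_0$. Increase it to at least $\rho$, $|R|$, and the order of every obstruction.
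6. Consider the graphs $K_{n_1}+\dots+K_{n_r}+\overline D$ in which the components of $D$ have at most $s$ vertices. Describe them by the $n_i$ and the multiplicities of the components of $D$. Let $\theta\ge t_0$ be a threshold for membership in $\Pi$, given by Lemma 9.

**The reduction:** Given $w$, put $b=b(w)$ and $G=MG_w$. Define
$$H=G+Z+\big(M(b+1)+\theta\big)R,\qquad N=|H|+k+\theta,\qquad N'=|H|-Mb-M/2.$$
Return
$$G^*=(r-1)K_N+K_{N'}+\overline H.$$

Note that $N'\ge\rho+\theta$ and $\alpha(\overline H)\le a$. Write $n_0=(r-1)N+N'$. The choice of $Z$ gives
$$\alpha_\Pi(G^*)\ge n_0+|Z|.\tag{7}$$

Let $K$ be a $\Pi$-set of $G^*$ with $|K|\ge n_0-k$, and let $S=V(H)\setminus K$. By the choice of $N$, the set $K$ has at least $\theta$ vertices in each copy of $K_N$. There are two possibilities.

- **(I)** $K$ has fewer than $t_0$ vertices in $K_{N'}$. Counting gives $|S|\le Mb+M/2+k+t_0\le M(b+1)$, so $K$ contains at least $\theta$ entire copies of $R$. Then $G-S$ is $t$-clean, since otherwise the choice of $\theta$ would give $tO+R\in\Gamma$ for an obstruction $O$.
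- **(II)** $K$ has at least $t_0$ vertices in $K_{N'}$. Then its part in $\overline H$ has no clique of size $t_0$, and so has fewer than $\rho$ vertices. Hence $|K|<n_0+\rho$.

Suppose that $w$ is satisfiable, so that $\mathsf{opt}(G)=Mb$. Let $K$ be a maximum $\Pi$-set. Deleting $Z$ and a canonical set in each copy of $G_w$ turns $H$ into a graph of $\Lambda$. Therefore
$$|K|\ge(r-1)N+|H|-|Z|-Mb=n_0+M/2-|Z|>n_0+\rho.$$
Thus (I) holds, and the same inequality gives $|S|\le Mb+|Z|+t_0$. By Lemma 17(a), $S$ meets at least $2k$ copies of $G_w$. By Lemma 17(c), the components of $H-S$ have at most $s$ vertices.

Take $2j$ vertices of $S$ from distinct copies of $G_w$ and pair them up. Each pair is an edge of $\overline H$. Contracting it creates a vertex adjacent to all other vertices of $\overline H$. Adding the $j$ new vertices to $K$ therefore amounts to adding $j$ isolated vertices to $H-S$. This graph already has at least $\theta$ isolated vertices, so we obtain a $\Pi$-set of size $|K|+j$. By Observation 7(1), $\mathsf{drop}_j(G^*)\ge2j$.

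Suppose that $w$ is unsatisfiable, so that $\mathsf{opt}(G)=M(b+1)$. Let $|F|\le k$, and assume that $G^*/F$ has a $\Pi$-set $K^*$ with more than $n_0+|Z|$ vertices. Its singleton witness sets form a $\Pi$-set $K$ of $G^*$ with $|K|\ge n_0-k$. In case (I), Lemma 17(b) gives $|S|\ge M(b+1)-\gamma$, contrary to the choice of $M$. So (II) holds.

Let $\overline D$ be the graph induced by $K^*$ in the contraction of $\overline H$. It has no clique of size $t_0$, and $\alpha(\overline D)\le a$ by Observation 7(3). Hence $|D|<\rho$. It follows that $K^*$ has at least $\theta$ vertices in each of the $r$ contracted cliques. By the choice of $\theta$, the graph $D$ satisfies the conditions in step 3, so $|D|\le|Z|$. This contradicts $|K^*|>n_0+|Z|$.

By (7), we have $\alpha_\Pi(G^*/F)\le\alpha_\Pi(G^*)$. Observation 7(1) finishes the proof. ∎

### 4.2 Classes containing all complete bipartite graphs

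Here we use pairs of adjacent vertices that see complementary halves of a large independent set. A large $\Pi$-set can use only few of these vertices. Contracting a pair removes this restriction.

**Lemma 20.** *If $\Pi$ contains all complete bipartite graphs, then an instance $(H,v)$ of Lemma 12 can be mapped in polynomial time to a graph $G^*$ with the following properties.*

- *If $\alpha(H-v)<\alpha(H)$, then $\mathsf{drop}_j(G^*)\ge2j$ for all $j\le k$.*
- *Otherwise, $\mathsf{drop}_j(G^*)\le3j/2$ for all $j\le k$.*

*Proof.* Put $r=2m+k$ and $\Omega=\{0,1\}^r$. In a *labeled graph*, each vertex has a subset of $\Omega$ as its label. A vertex is *full* if its label is $\Omega$. Under contraction, a witness set receives the union of the labels of its vertices.

For a labeled graph $D$, construct $D\langle N\rangle$ as follows. First add $N$ isolated full vertices. Then, for each $\omega\in\Omega$, add a set $I_\omega$ of $N$ vertices, adjacent exactly to the labeled vertices whose labels contain $\omega$. We call the $(2^r+1)N$ added vertices the *padding*.

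Call $D$ *good* if $D\langle N\rangle\in\Pi$ for all $N$. The graph without vertices is good, as $\Pi$ contains all complete bipartite graphs. Deleting vertices and adding isolated full vertices both preserve goodness. Let $\beta(D)$ be the largest order of a good induced subgraph of $D$.

*The fixed graph.* For a labeled graph $T$ of maximum degree at most $\Delta_0+1$, and for $F\subseteq E(T)$, put
$$\Psi(T,F)=\beta(T/F)-\alpha(T)-|F|/2.$$
We claim that $\Psi$ is bounded above. From a good induced subgraph of $T/F$, delete the at most $|F|/2$ witness sets with three or more vertices. The rest has bounded degree and no induced $mK_2$, so it has boundedly many edges. Its order therefore exceeds $\alpha(T/F)\le\alpha(T)$ by at most a constant.

As $2\Psi$ is an integer, some pair $(T_0,F_0)$ attains the maximum. Let $Z=T_0/F_0$.

**The reduction:** Take $r$ copies of $H$ with all vertices full. In the $i$th copy, replace $v$ by two adjacent vertices $v_i^0$ and $v_i^1$, both adjacent to the neighbors of $v$. Give $v_i^e$ the label $\{\omega:\omega_i=e\}$. Let $T$ be the disjoint union of these copies, so that $\alpha(T)=r\alpha(H)$. Return
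$$G^*=D\langle N\rangle,\qquad\text{where }D=Z+T\text{ and }N=|D|+2k+\theta.$$

The constant $\theta$ is chosen as follows. For $|F|\le k$, the graph $D/F$ has bounded degree. Hence its induced subgraphs without an induced $mK_2$ have components of order at most a constant $s$. Consider the graphs described by the multiplicities of labeled components of order at most $s$ and by the sizes of the sets $I_\omega$. Let $\theta$ be a threshold for their membership in $\Pi$.

Write $n_0=(2^r+1)N$. For $F\subseteq E(D)$, the definition of goodness gives
$$\alpha_\Pi(G^*/F)\ge n_0+\beta(D/F).\tag{8}$$
Conversely, let $F^*\subseteq E(G^*)$ have at most $k$ edges. Let $F$ consist of its edges in witness sets that contain no padding. We claim that
$$\alpha_\Pi(G^*/F^*)\le n_0+\beta(D/F).\tag{9}$$
Consider a $\Pi$-set of $G^*/F^*$ of size at least $n_0$. It misses at most $|D|$ vertices. So it contains at least $\theta$ uncontracted vertices from each $I_\omega$, and at least $\theta$ from the added full vertices. By the choice of $\theta$, its witness sets without padding induce a good subgraph of $D/F$. At most $n_0$ witness sets contain padding, which proves (9). In particular, $\alpha_\Pi(G^*)=n_0+\beta(D)$.

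Suppose that $\alpha(H-v)<\alpha(H)$, and let $K$ be a largest good induced subgraph of $D$. Fewer than $m$ copies of $H$ contain an edge of $K$.

Also, fewer than $m$ copies have a vertex $v_i^e$ in $K$. Otherwise take such vertices from $m$ distinct copies. For each of them, some $\omega$ lies in its label and in none of the other $m-1$ labels. This gives an induced $mK_2$ in $K\langle1\rangle$.

Hence there are at least $k$ copies in which $K$ is an independent set of $H-v$. In $j$ of these copies, contract $v_i^0v_i^1$. Each becomes a copy of $H$ with all vertices full. Replace the part of $K$ in each of these copies by a maximum independent set of $H$. The result is good and has at least $|K|+j$ vertices. By (8) and Observation 7(1), $\mathsf{drop}_j(G^*)\ge2j$.

Suppose that $\alpha(H-v)=\alpha(H)$. Then $T$ has a maximum independent set of full vertices, so $\beta(D)\ge\beta(Z)+\alpha(T)$. The inequality $\Psi(T_0+T,F_0\cup F)\le\Psi(T_0,F_0)$ gives
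$$\beta(D/F)\le\beta(Z)+\alpha(T)+|F|/2\le\beta(D)+|F|/2.$$
By (9) and Observation 7(1), $\mathsf{drop}_j(G^*)\le3j/2$. ∎

### 4.3 Proof of Theorem 1

By Lemma 8, one of Lemmas 18, 19, and 20 applies. So there are $\lambda\in\{1,2\}$ and $\delta\in(0,1/2]$ such that, for every fixed $k$, it is NP-hard to distinguish between the following two cases:

- $\mathsf{drop}_j(G)\ge\lambda j$ for all $j\le k$;
- $\mathsf{drop}_j(G)\le(\lambda-\delta)j$ for all $j\le k$.

Taking $k=1$ and $d=\lambda$ proves the first statement of the theorem. For a fixed even $d$, take $k=2d$. The two cases then imply, respectively,
$$\mathsf{ct}(G,d)\le\frac d\lambda\qquad\text{and}\qquad\mathsf{ct}(G,d)\ge\frac d{\lambda-\delta}.\tag{10}$$
This proves the second statement. ∎

We close the section by showing that the additive error in Theorem 3 cannot always be removed.

**Proposition 21.** *Let $\Pi$ be the class of stars and edgeless graphs. Then Contraction($\tau_\Pi$) is NP-hard for $k=1$ and $d=2$.*

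*Proof.* We have $\alpha_\Pi(G)=\alpha(G)+1$ if some vertex is adjacent to all of some maximum independent set, and $\alpha_\Pi(G)=\alpha(G)$ otherwise.

Given $(H,v)$ as in Lemma 12, add a path $x_0u_0u_1x_1$, and join $u_0$ and $u_1$ to all of $H$. Then add a vertex $u$ adjacent to all vertices except $v$. The maximum independent sets of the resulting graph $G$ consist of $x_0$, $x_1$, and a maximum independent set of $H$. Only $u$ is adjacent to both $x_0$ and $x_1$.

If $\alpha(H-v)=\alpha(H)$, then $\alpha_\Pi(G)=\alpha(G)+1$, and by Observation 7(3) no contraction increases this value. Otherwise $\alpha_\Pi(G)=\alpha(G)$, and contracting $u_0u_1$ increases it. Now apply Observation 7(1). ∎

## 5 Algorithm for Contraction($\tau_\Pi$)

Let $\Pi$ and $c$ be as in Theorem 3. We first show how to evaluate $\tau$ on nearly bipartite graphs, and then distinguish three cases.

**Lemma 22.** *The class $\Pi$ has finitely many minimal forbidden induced subgraphs. Given $G$ and an odd cycle transversal of size $r$, one can compute $\tau(G)$ in time $2^r\cdot n^{\mathcal O(1)}$.*

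*Proof.* Consider graphs with a specified vertex cover $C$ of size at most $c+1$. There are finitely many choices for the graph induced by $C$. For each choice, the whole graph is described by the numbers of other vertices with each possible neighborhood in $C$.

Minimal forbidden induced subgraphs have vertex cover number at most $c+1$, so Dickson's lemma gives the first statement. Lemma 9 gives a common threshold $\theta$ for all these descriptions.

To compute $\alpha_\Pi(G)$, enumerate the pairs $(C,I_0)$ of disjoint vertex sets such that:

- $|C|\le c$, the set $I_0$ is independent, and $G[C\cup I_0]\in\Pi$;
- each neighborhood in $C$ occurs at most $\theta$ times among the vertices of $I_0$.

There are polynomially many such pairs. For each pair, consider the vertices outside $C\cup N[I_0]$ whose neighborhood in $C$ occurs exactly $\theta$ times in $I_0$. Add a maximum independent set of these vertices to $C\cup I_0$. It can be found by guessing its intersection with the odd cycle transversal and solving a bipartite instance.

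Every resulting set is a $\Pi$-set, by the choice of $\theta$. Conversely, write a maximum $\Pi$-set as $C\cup I$, with $|C|\le c$ and $I$ independent. Form $I_0$ by keeping $\theta$ vertices of $I$ for each neighborhood in $C$, or all of them if there are fewer. This pair yields a set of size at least $|C\cup I|$. ∎

The algorithm determines by brute force, in time $n^{\mathcal O(d)}$, which of the following cases holds. In the last two cases it also finds a minimum odd cycle transversal.

### 5.1 First case: $\mathsf{oct}(G)\ge d+c$

The algorithm returns $d$. Let $S$ be a minimum deletion set. Take a minimum vertex cover of $G-S$, together with all but one vertex of each component of $G[S]$. This is an odd cycle transversal of $G$. Hence a spanning forest of $G[S]$ has at least $\mathsf{oct}(G)-c\ge d$ edges, and Observation 7(2) gives $\mathsf{ct}(G,d)\le d$.

By Observation 7, each contraction lowers $\mathsf{vc}$ by at most one. With (1), this gives $\mathsf{ct}(G,d)\ge d-c$. If $\Pi$ is closed under subgraphs, then each contraction also lowers $\tau$ by at most one, so $\mathsf{ct}(G,d)=d$.

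### 5.2 Second case: $\mathsf{oct}(G)<d+c$ and some component has $\mathsf{vc}>d+c$

We use an observation of [11]. In a connected graph with $\mathsf{vc}\ge2$, some two vertices of a minimum vertex cover are at distance at most two. Contracting a shortest path between them lowers $\mathsf{vc}$. Repeating this lowers $\mathsf{vc}(G)$ by at least $d+c$ with at most $2(d+c)$ contractions. By (1), $\mathsf{ct}(G,d)\le2(d+c)$.

The algorithm tries all sets $F$ of at most $2(d+c)$ edges. The witness sets that are not singletons, together with those meeting an odd cycle transversal of $G$, form an odd cycle transversal of $G/F$ of size at most $3(d+c)$. So Lemma 22 computes each value $\tau(G/F)$, and we obtain $\mathsf{ct}(G,d)$ exactly in time $n^{\mathcal O(d)}$.

### 5.3 Third case: $\mathsf{oct}(G)<d+c$ and all components have $\mathsf{vc}\le d+c$

Here $G$ has treewidth at most $d+c$. Consider the following statement about an edge set $F$ and a vertex set $S$: the witness sets of $F$ that are disjoint from $S$ induce a graph of $\Pi$ in $G/F$.

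This statement is expressible in MSO₂. Indeed, one can express that two vertices lie in the same witness set or in adjacent witness sets, and $\Pi$ has finitely many minimal forbidden induced subgraphs. For fixed $F$, the least size of a suitable set $S$ is $\tau(G/F)$.

The algorithm computes $\tau(G)$ by Lemma 22. It then applies Proposition 6 with $s=\tau(G)-d$ for each $k\le n$. This determines $\mathsf{ct}(G,d)$ exactly.

### 5.4 Proofs of Theorem 3 and Corollary 4

The three cases are exhaustive and take time $f(d)\cdot n^{\mathcal O(d)}$. The value returned is exact in the last two cases. In the first case, every instance with $k\ge d$ is a Yes-instance, the error is at most $c$, and the error is zero if $\Pi$ is closed under subgraphs. This proves Theorem 3.

The first item of Corollary 4 follows from Theorem 3 and from (10), where the gap grows linearly with $d$.

For the second item, a subgraph-closed class that is not vc-bounded contains all matchings. A non-trivial additive class either contains $K_2$, and hence all matchings, or is the class of edgeless graphs. In each case Theorem 2 or Theorem 3 applies. ∎

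## 6 Conclusion

We have shown that the tractability found by Lima et al. is specific to vertex cover. Every non-trivial hereditary deletion number that is not within an additive constant of $\mathsf{vc}$ has a blocker problem that is NP-hard for a single contraction. This classifies all non-trivial hereditary classes with respect to constant additive error. It classifies the exact problem for all classes closed under subgraphs or disjoint unions.

One part of the exact problem remains unclassified. It concerns vc-bounded classes that are not closed under subgraphs, on instances with $d-c\le k<d$. Proposition 21 shows that hardness does occur there.

It would also be interesting to classify the case $k=d=1$ for classes that exclude a matching. The value $d=2$ in Theorem 1 is sometimes necessary. For the class of cliques, the No-instances with $k=d=1$ are exactly the graphs consisting of a clique and isolated vertices.
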